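# Logarithmic stable ranges for branched $G$-covers of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samperton showed that the branched Schur invariant classifies connected $G$-covers of a surface when the genus and the branching are large enough, without a bound on how large. We prove that genus $32\lceil\log_2|G|\rceil$ suffices, with no largeness assumption on the branching. This is optimal up to the constant. We also prove that, in any genus, it suffices to have $250\lceil\log_2|G|\rceil^2$ branch points in each of a set of conjugacy classes generating $G$.

## 1. Introduction

Throughout, $G$ is a nontrivial finite group and
$$\ell=\lceil\log_2|G|\rceil .$$
A chain of subgroups of $G$ has at most $\ell$ strict inclusions.

Let $C\subseteq G$ be a union of conjugacy classes, possibly empty. Let $v$ assign a positive integer to each class in $C$, and let $n$ be the sum of these integers. Let $\Sigma_{g,n}$ be the oriented surface of genus $g$ with $n$ punctures. Write $R_{g,v}$ for the set of surjections $\pi_1(\Sigma_{g,n})\to G$ that send exactly $v(\bar c)$ puncture loops into each class $\bar c\subseteq C$. The pointed mapping class group $\mathrm{MCG}_*(\Sigma_{g,n})$ acts on $R_{g,v}$.

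Samperton [S] defines an invariant $\mathrm{sch}_C$ of this action, with values in the second homology of a space $BG_C\supseteq BG$. We use two of his results.

**(S1)** [S, §§2.3, 3.2] There is an exact sequence
$$0\to M(G)_C\to H_2(BG_C)\xrightarrow{\ \tau\ }\mathbb Z^{C/\!/G}\to G_{ab}.$$
Here $M(G)_C$ is the image of $H_2(G)$, and $\tau$ sends the Schur invariant of a cover to its branch type. The Schur invariant is additive under connected sum.

**(S2)** [S, Theorem 1.1] The invariant $\mathrm{sch}_C$ separates the orbits in $R_{g,v}$ if $g$ and all $v(\bar c)$ are large enough. If $C$ generates $G$, it is enough that all $v(\bar c)$ be large.

### Previous work

The unbranched case of (S2) is due to Livingston [Li1] and Dunfield–Thurston [DT]. The genus zero case is due to Conway–Parker, Fried–Völklein [FV] and Ellenberg–Venkatesh–Westerland [EVW]; see also [W, Lö]. Catanese, Lönne and Perroni [CLP] treat arbitrary $v$ when $g$ exceeds an unspecified function of $G$ and $n$.

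These proofs give no threshold, because they use the fact that a sequence of surjections of finite sets is eventually bijective. Bounding the threshold is posed as a problem in [S, §4.1]. Even the surjectivity is proved by pigeonhole arguments, which need genus about $|G|$, or more than $|\bar c|$ branch points of class $\bar c$.

The best effective results I know for general groups come from homological stability.

* Putman [P] proves stability of $H_k$ of the stabilizer of an unbranched cover for $g\ge(|G|+2)k+2|G|+2$. The underlying connectivity theorem gives a genus bound linear in $|G|$.
* Landesman and Levy [LL1, LL2] prove stability under adding branch points. In genus zero their range depends on $|\bar c|$ and on the order of its elements. It is effective, and the bound they extract for transpositions is exponential in $|\bar c|$.

Sharper results are known for special families, such as abelian and dihedral groups.

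### New results

**Theorem A.** *Suppose that either*

**(a)** *$g\ge 32\ell$, with $v$ arbitrary; or*

**(b)** *the classes $\bar c$ with $v(\bar c)\ge 250\ell^2$ generate $G$, with $g\ge0$ arbitrary.*

*Then $\mathrm{sch}_C$ induces a bijection*
$$R_{g,v}/\mathrm{MCG}_*(\Sigma_{g,n})\longrightarrow\tau^{-1}(v).$$
*So the orbit set is a torsor for $M(G)_C$ if $v$ maps to $0$ in $G_{ab}$, and is empty otherwise.*

**Theorem B.** *If $g\ge15\ell$, every homomorphism $\pi_1(\Sigma_g)\to G$ kills a nonseparating simple closed curve.*

Livingston [Li2] asked for the least order of a finite quotient of $\pi_1(\Sigma_g)$ that kills no essential simple loop. He constructed one of order $g^{2g+1}$. The argument of [DT] gives a lower bound linear in $g$, while Theorem B gives the lower bound $2^{\lfloor g/15\rfloor}$.

Section 7 shows that neither threshold in Theorem A can be replaced by $o(\log|G|)$. Thus (a) is optimal up to the constant. In (b) a gap between $\log|G|$ and $\log^2|G|$ remains. I have not optimized the constants.

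The proof shows that prescribed small pieces can be split off any cover of logarithmic or polylogarithmic size (§§4, 5). A formal argument (§3) then shows that such pieces can be cancelled, which reduces Theorem A to (S2).

## 2. The monoid of covers

Write $x^t=t^{-1}xt$ and $[a,b]=aba^{-1}b^{-1}$. Exponents in $G$ denote conjugation, and integer exponents denote powers.

A *letter* is either a *puncture* $p(x)$ or a *handle* $h(a,b)$, with entries in $G$. It stands for a once-punctured disc or a one-holed torus, with the indicated monodromy. The *type* of $p(x)$ is the conjugacy class of $x$. All handles have the same type.

A word in these letters describes a boundary connected sum $\Sigma$, together with a homomorphism $\pi_1(\Sigma)\to G$ based on the boundary. Two words are *equivalent* if they are related by an orientation-preserving homeomorphism fixing the boundary. The equivalence classes form a monoid $\mathcal M$ under concatenation, and $G$ acts on $\mathcal M$ by conjugation.

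The boundary monodromy $\partial:\mathcal M\to G$ is the homomorphism with $\partial p(x)=x$ and $\partial h(a,b)=[a,b]$. Let $\langle X\rangle$ be the subgroup generated by the entries of $X$. Call $X$ *full* if $\langle X\rangle=G$. Capping the boundary identifies $R_{g,v}/\mathrm{MCG}_*(\Sigma_{g,n})$ with the set of full $X$ having $\partial X=1$, $g$ handles and branch type $v$.

The following relations hold in $\mathcal M$:
$$XY=Y\,X^{\partial Y}=Y^{(\partial X)^{-1}}X,\qquad X^{\partial X}=X,\tag{1}$$
$$h(a,b)=h(a,ba),\tag{2}$$
$$p(x)\,h(a,b)=h(xa,b)\,p(bxb^{-1}),\tag{3}$$
$$h(a,b)\,h(a',b')=h(aa',ua')\,h(ua'u^{-1},b'u^{-1}),\quad u=a'^{-1}b.\tag{4}$$
Each is a change of free basis that preserves the boundary word and the set of conjugacy classes of puncture loops. By the Dehn–Nielsen–Baer theorem for bordered surfaces [ZVC], each is induced by a homeomorphism, which does not depend on the entries.

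By (1), elements with trivial boundary monodromy are central. Also by (1), the conditions $X\in A\mathcal M$, $X\in\mathcal MA$ and $X\in\mathcal MA\mathcal M$ are equivalent. When they hold we say that $A$ *divides* $X$. We say that $A$ *splits off* $X$ if $X=AX'$ with $X'$ full. Equivalently, $X=X''A$ with $X''$ full.

Put $P(Y)=\{\partial A: A\text{ divides }Y\}$. This set contains $1$, and (1) gives
$$P(Y)P(Y')\subseteq P(YY'),\qquad p(x^t)\text{ divides }p(x)Y\ \text{ for all }t\in P(Y).\tag{5}$$

An *elementary move* replaces two adjacent letters by an equivalent two-letter word.

**Lemma 2.1.** *Equivalent words of length at least two are connected by elementary moves.*

*Proof.* Using (1), put all handles first. By the Birman exact sequence, Humphries' theorem [FM] and the usual generators of surface braid groups [Be], the mapping class group is generated by:

* Dehn twists supported in one handle or in two adjacent handles;
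* half twists of adjacent punctures;
* pushes of the first puncture around the standard loops of the handles.

The first two kinds are elementary moves. For the third, bring the handle next to the puncture using (1), push, and move the handle back. ∎

**Lemma 2.2.** *If $t\in\langle X\rangle$, then $h(1,b)X=h(1,bt)X$ for all $b\in G$.*

*Proof.* The elements $t$ for which this holds for all $b$ form a subgroup $H$. Since $h(1,b)$ is central, it can be placed after any letter of $X$. By (3) and (2),
$$p(x)h(1,b)=h(x,b)p(bxb^{-1})=h(x,bx)p(bxb^{-1})=p(x)h(1,bx).$$
So $H$ contains the entries of the punctures. By (4), $h(x,y)h(1,b)=h(x,y)h(1,by^{-1})$. So $H$ contains $y$ for each handle $h(x,y)$ of $X$. By (2) it also contains $yx$. ∎

## 3. Two cancellation lemmas

Fix a nonempty set of types, called *relevant*. The *depth* $d(X)$ is the minimum, over the relevant types, of the number of letters of $X$ of that type. The next lemma is an algebraic version of the connectivity arguments used in homological stability, as in [P].

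**Lemma 3.1.** *Let $E,W\in\mathcal M$ and $m\ge1$. Suppose that $E$ divides $W^tA$ whenever $t\in G$ and $d(A)\ge m$. If $EY=EY'$, $d(Y)\ge 2m$ and $d(EY)\ge2m+1$, then $WWY=WWY'$.*

*Proof.* Put $e=\partial E$, $y=\partial Y=\partial Y'$, $L=W^{e^{-1}}$ and $R=W^y$. For $A,B$ of depth at least $m$, the hypothesis and (1) let us write $LA=EA'$ and $BR=EB'$. Define $D(A,B)=A'EB'$. By (1),
$$D(A,B)=A'BR=(LA)^eB'.$$
The first expression does not involve $B'$, and the second does not involve $A'$. So $D(A,B)$ is independent of both choices. The first expression also gives
$$D(AF,B)=D(A,FB)\quad\text{for all }F\in\mathcal M.\tag{6}$$

Let $w$ be a word of depth at least $2m+1$. For a set $I$ of positions, let $w_I$ be the corresponding subword. Let $w/I$ be the word formed by the other letters, with the letter in position $j$ conjugated by $\partial(w_{I\cap(j,\infty)})$. Moving the letters of $I$ to the left gives $w=w_I\cdot(w/I)$ in $\mathcal M$. For $I\subseteq J$ and $F=w_J/I$, the same computation gives
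$$w_J=w_IF,\qquad w/I=F\cdot(w/J).\tag{7}$$

Call $I$ *balanced* if $w_I$ and $w/I$ both have depth at least $m$. Each relevant type occurs at least $2m+1$ times. Hence any two balanced sets are connected, through balanced sets, by adding or deleting one position at a time. By (6) and (7), the element $D(w)=D(w_I,w/I)$ is the same for all balanced $I$.

Given an elementary move, there is a balanced $I$ containing both of its positions. The move changes neither the class of $w_I$ nor the word $w/I$. By Lemma 2.1, $D(w)$ depends only on the class of $w$.

Now let $w$ be a word for $E$ followed by a word for $Y$. Let $I$ consist of the positions of $E$ and of $m$ letters of $Y$ of each relevant type. Then $I$ is balanced, $w_I=EA_1$ and $w/I=B$, where $Y=A_1B$. Since $LEA_1=EWA_1$, we get
$$D(w)=WA_1BR=WYW^y=WWY.$$
The same computation applies to $Y'$. ∎

The second lemma deals with classes that occur only a few times.

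**Lemma 3.2.** *Let $c\in G$ and $U\in\mathcal M$ satisfy $\partial U=1$ and $U^c=U$. Suppose that $p(c)$ divides $p(x)U$ for every $x\in\bar c$. If $p(c)X=p(c)X'$ and $X$ has a puncture of type $\bar c$, then $U^2X=U^2X'$.*

*Proof.* For $x\in\bar c$ choose $E_x$ with $p(x)U=p(c)E_x$, taking $E_c=U$. Let $w$ be a word with at least two letters of type $\bar c$. Choose one of them, write $w=A\,p(x)\,B$, and put $D(w)=A^cE_xBU$.

This does not depend on the chosen letter. Indeed, let $w=A\,p(x)\,F\,p(y)\,B$ with $x,y\in\bar c$. Since $U$ is central, the letter $p(x)$ gives $A^cE_xF\,p(c)E_yB$. The letter $p(y)$ gives
$$A^c(p(x)U)^cF^cE_yB=A^cp(c)(E_xF)^cE_yB=A^cE_xF\,p(c)E_yB .$$

So $D(w)$ is unchanged by any elementary move that avoids some letter of type $\bar c$. Any other elementary move is a power of a half twist $p(x)p(y)\mapsto p(y)p(x^y)$. Compute $D$ from the letter $p(y)$ before and after this half twist. The results agree, because $\partial E_y=c^{-1}y$ and so $p(x^c)E_y=E_y\,p(x^y)$ by (1).

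Thus $D$ depends only on the class of $w$. Its value on $p(c)X$ is $U^2X$. ∎

## 4. Large genus

Let $T=h(1,1)$. We write $|\cdot|_1$ and $|\cdot|_2$ for the usual norms on the group algebra $\mathbb R[G]$, and $*$ for the linear extension of inversion.

**Proposition 4.1.** *Every word of $15\ell$ handles is divisible by some $h(1,b)$.*

*Proof.* Suppose not. Let $O$ be the finite set of words $h(a_1,b_1)\cdots h(a_{15\ell},b_{15\ell})$ equivalent to the given one, with the uniform probability measure. Regard each $a_i$ as a function $O\to G\subset\mathbb R[G]$, and so as a vector in the Hilbert space $L^2(O;\mathbb R[G])$.

For an interval $I$ of positions, let $\Gamma_I$ be the mapping class group of the subsurface formed by the handles in $I$. It permutes $O$ and fixes the letters outside $I$. Averaging over $\Gamma_I$-orbits is an orthogonal projection $\mathsf E_I$.

By (1) and (4), the functions $a_i$ and $a_ja_{j+1}$, for $i,j,j+1\in I$, all lie in one $\Gamma_I$-orbit. So they have a common projection
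$$\mu_I=\mathsf E_I(a_i)=\mathsf E_I(a_ja_{j+1}).$$
For each $w\in O$, the value $\mu_I(w)$ is a probability measure on $G$ depending only on the subword $w_I$. By (1), some permutation of $O$ moves the block $I$ unchanged to the front. Hence $q_m=\|\mu_I\|^2$ depends only on $m=|I|$. By Cauchy–Schwarz,
$$1/|G|\le q_m\le1.$$

Fix $m\le5\ell$ and put $\mu=\mu_{[1,m]}$. We have $\mathsf E_{[1,m]}(a_ma_{m+1})=\mu a_{m+1}$. So both $\mu$ and $\mu a_{m+1}$ project to $\mu_{[1,m+1]}$, and
$$q_{m+1}\le\left\|\frac{\mu+\mu a_{m+1}}2\right\|^2=\frac{q_m+r}2,\qquad r=\langle\mu,\mu a_{m+1}\rangle .$$

Put $\nu=\mu^*\mu$, so that $r=\langle\nu,a_{m+1}\rangle$. We have $\nu^*=\nu$. Pointwise $|\nu|_2\le|\mu|_1|\mu|_2=|\mu|_2$, so $\|\nu\|^2\le q_m$. Let $J=[m+1,2m]$ and $K=[2m+1,3m]$. Since $\nu$ is invariant under $\Gamma_{J\cup K}$,
$$r=\langle\nu,\mu_J\rangle=\langle\nu,\mu_K\rangle=\langle\nu,\mu_K^*\rangle .$$

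For every $w$, the measures $\mu_J(w)$ and $\mu_K(w)^*$ have disjoint supports. Otherwise, acting separately by $\Gamma_J$ and $\Gamma_K$, we could reach a word with $a_{2m}a_{2m+1}=1$. Relation (4) would then produce a letter $h(1,b)$. Therefore
$$2r=\langle\nu,\mu_J+\mu_K^*\rangle\le\sqrt{q_m}\,\sqrt{2q_m}.$$

This gives $q_{m+1}\le\theta q_m$ with $\theta=(2+\sqrt2)/4$. Since $\theta^5<1/2$, we obtain $q_{5\ell+1}<2^{-\ell}\le1/|G|$, a contradiction. ∎

The first entry of a handle is the monodromy along a nonseparating simple loop, so this proves Theorem B.

**Corollary 4.2.**

1. *If $X$ has at least $16\ell$ handles, then $T$ divides $X$.*
2. *If $X$ has at least $32\ell$ handles and $TX=TX'$, then $X=X'$.*

*Proof.* (1) Apply Proposition 4.1 successively $\ell+1$ times. This gives a divisor $h(1,b_1)\cdots h(1,b_{\ell+1})$ of $X$. Some $b_i$ lies in $\langle b_1,\dots,b_{i-1}\rangle$, and Lemma 2.2 replaces it by $1$.

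(2) Apply Lemma 3.1 with handles as the only relevant type, $E=T$, $W$ empty and $m=16\ell$. ∎

## 5. Many branch points

In this section $Q\subseteq G\setminus\{1\}$ is a conjugation-invariant generating set, and the relevant types are the classes in $Q$. A *$Q$-word* is a product of letters $p(x)$ with $x\in Q$. Other elements of $\mathcal M$ may contain letters of any type. Put
$$S(X)=\{x\in Q: p(x)\text{ splits off }X\}.$$
By (5),
$$S(X)^t\subseteq S(XY)\quad\text{for all }t\in P(Y).\tag{8}$$

Our aim is to show that $S(X)=Q$ whenever $X$ is full and $d(X)\ge121\ell^2$.

### Generation

**Lemma 5.1.** *If $X$ is full and $d(X)\ge\ell+1$, then $S(X)$ generates $G$ and meets every class in $Q$.*

*Proof.* Let $K$ be a subgroup, and let $\bar c\subseteq Q$ be a class not contained in $K$. We show that $S(X)$ meets $\bar c\setminus K$. Taking $K=\langle S(X)\rangle$ and $K=1$ then proves the lemma.

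Thicken the basepoint of the surface to a boundary interval. An *arc* is an immersed path from this interval to a puncture. Its *value* is the monodromy of the loop that follows the arc, circles the puncture and returns. Call an arc *good* if its value lies in $\bar c\setminus K$.

We claim that for each $j\le\ell+1$ there are $j$ disjoint embedded good arcs to distinct punctures. Suppose $\alpha_1,\dots,\alpha_{j-1}$ are such arcs, and let $z$ be another puncture of type $\bar c$. Since $X$ is full, there is a good arc $\alpha$ to $z$. Among all such configurations $(\alpha_1,\dots,\alpha_{j-1},\alpha)$ in general position, choose one with the fewest double points.

Suppose there is a double point. Let $q$ be the last one along $\alpha$, and let $\eta$ be the final segment of $\alpha$, from $q$ to $z$. The other strand through $q$ belongs to an arc $\gamma$, which is $\alpha$ or some $\alpha_i$. Let $\beta$ follow $\gamma$ until that strand reaches $q$, and then follow $\eta$. Let $b\in\bar c$ be the value of $\beta$.

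* If $b\notin K$, replace $\alpha$ by $\beta$, pushed off $\gamma$ in the case $\gamma=\alpha_i$. This lowers the number of double points.
* If $b\in K$, push the strand of $\gamma$ at $q$ along $\eta$ and across $z$. This removes the double point $q$ and creates no others. It conjugates the value of $\gamma$ by $b^{\pm1}$, so $\gamma$ remains good.

Both cases contradict minimality, which proves the claim.

By change of coordinates we can now write $X=p(x_1)\cdots p(x_{\ell+1})Z$ with all $x_i\in\bar c\setminus K$. By the bound on subgroup chains, some $x_i$ lies in the group generated by $x_{i+1},\dots,x_{\ell+1}$ and $\langle Z\rangle$. Move $p(x_i)$ to the front. This only conjugates $x_1,\dots,x_{i-1}$ by $x_i$, so the remaining word is full. Hence $x_i\in S(X)$. ∎

### Nilpotent quotients

Let $G_1=G$ and $G_{j+1}=[G_j,G]$ be the lower central series.

**Lemma 5.2.** *If $X$ is full and $d(X)\ge\ell+j$, then every element of $Q$ is $G_j$-conjugate to an element of $S(X)$.*

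*Proof.* The case $j=1$ is Lemma 5.1. Assume the statement for $j$, and let $d(X)\ge\ell+j+1$ and $c\in Q$. By Lemma 5.1, $X=p(x)Z$ with $x\in\bar c$, $Z$ full and $d(Z)\ge\ell+j$.

Let $y\in Q$. By induction, $Z=p(y')Z'$ with $Z'$ full and $y'$ a $G_j$-conjugate of $y$. In particular $y'\equiv y$ modulo $G_{j+1}$. Applying (1) twice gives
$$X=p(x^{y'})\cdot p(y'')Z'$$
for a conjugate $y''$ of $y'$. The factor $p(y'')Z'$ is again full and has the same depth as $Z$. So this step can be repeated any number of times.

Write $c=x^{y_1\cdots y_r}$ with $y_i\in Q$, and perform the step for $y_1,\dots,y_r$ in turn. We get $x^{y_1'\cdots y_r'}\in S(X)$, and this element is $G_{j+1}$-conjugate to $c$. ∎

### The main estimate

The next proof adapts three classical ideas. The greedy growth in Step 1 resembles the cube argument of Babai and Szemerédi [BS]. Steps 2 and 3 use smoothing by convolution and the shrinking of commutators, as in Gleason's lemmas and Jordan's theorem (see [T]).

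**Proposition 5.3.** *If $X$ is full and $d(X)\ge121\ell^2$, then $S(X)=Q$.*

*Proof.* Put $k=2\ell$ and $\delta=1/84$.

**Step 1: almost invariant sets.** We claim that any full $Z$ can be written as $Z'Y$, where $Z'$ is full, $Y$ is a $Q$-word of length at most $59\ell$, and some nonempty $F\subseteq P(Y)$ satisfies
$$|xF\setminus F|\le\delta|F|\quad\text{for all }x\in S(Z').$$

Start with $Z'=Z$, $Y$ empty and $F=\{1\}$. If some $x\in S(Z')$ violates the inequality, write $Z'=Z''p(x)$ with $Z''$ full. Then replace $(Z',Y,F)$ by $(Z'',p(x)Y,F\cup xF)$. Each step multiplies $|F|$ by more than $1+\delta$. Since $(1+\delta)^{59}>2$, there are at most $59\ell$ steps.

Apply this $k$ times, starting from $X_k=X$. We obtain full elements $X_j=X_{j-1}Y_j$ and sets $F_j\subseteq P(Y_j)$ for $1\le j\le k$. The element $X_0$ is full, and
$$d(X_0)\ge121\ell^2-59\ell k=3\ell^2.$$
Put $B_j=S(X_j)\cup S(X_j)^{-1}$. Note that $|x^{-1}F\setminus F|=|xF\setminus F|$. By the construction and (8),
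$$|sF_j\setminus F_j|\le\delta|F_j|\quad\text{and}\quad s^u\in B_j\qquad(s\in B_{j-1},\ u\in F_j).\tag{9}$$

Let $\psi_j\in\mathbb R[G]$ be the uniform probability measure on $F_j$, and put $\varphi=\psi_1\cdots\psi_k$. By (5), $\varphi$ is supported in $P(Y_1\cdots Y_k)$.

**Step 2: high-order differences of $\varphi$ are exponentially small.** For $s\in G$ put $e_s=(s-1)/2$, so $|e_s|_1\le1$. We claim that if $z$ is a product of at least $k-j$ elements $e_s$ with $s\in B_j$, then
$$|z\,\psi_{j+1}\cdots\psi_k|_1\le(2\delta)^{k-j}.\tag{10}$$

This is clear for $j=k$. Assume it for $j$. Let $z=z'e_s$ be a product of at least $k-j+1$ factors with subscripts in $B_{j-1}$. Let $\alpha$ and $\beta$ be the restrictions of $\psi_j$ to $F_j\setminus s^{-1}F_j$ and $F_j\setminus sF_j$. Both have mass at most $\delta$, and $(s-1)\psi_j=s\alpha-\beta$. Hence
$$z\psi_j=z\alpha+\tfrac12z'(\alpha-\beta).$$
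The right side is a linear combination of the elements $zu=u\,z^u$ and $z'u=u\,(z')^u$ with $u\in F_j$. The absolute values of the coefficients sum to at most $2\delta$. By (9), the inductive hypothesis applies to each $z^u$ and each $(z')^u$. This proves (10) for $j-1$.

Let $\mathcal I_j\subset\mathbb R[G]$ be the absolutely convex hull of all products of at least $j$ elements $e_s$ with $s\in B_0$. Then $\mathcal I_i\mathcal I_j\subseteq\mathcal I_{i+j}$. For $s\in B_0\cup\{1\}$ we have $s-1\in2\mathcal I_1$ and $s\in3\mathcal I_0$. By (10),
$$|z\varphi|_1\le(2\delta)^k\quad\text{for all }z\in\mathcal I_k.\tag{11}$$

**Step 3: deep commutators.** Use Lemma 5.1 to split off one letter at a time, each time enlarging the group generated by the current block. Since $d(X_0)\ge3\ell^2$, we obtain
$$X_0=Z\,W_k\cdots W_1,$$
where $Z$ is full and each $W_j$ is a full $Q$-word of length at most $\ell$. Let $A_j\subseteq B_0$ be the set of entries of $W_j$. Define sets of pairs by
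$$\Pi_1=\{(y,1):y\in A_1\},\qquad \Pi_{j+1}=\{(y^a,y^{b}):y\in A_{j+1},\ (a,b)\in\Pi_j\}.$$
By (5) and induction, if $a\neq1$ is an entry of a pair in $\Pi_j$, then $p(a)$ divides $W_j\cdots W_1$. So all entries lie in $B_0\cup\{1\}$.

In $\mathbb R[G]$ we have the identity
$$y^a-y^{b}=a^{-1}\big[(y-1)(a-b)-(a-b)(y^{b}-1)\big].$$
By induction it gives
$$a-b\in12^j\,\mathcal I_j\quad\text{for all }(a,b)\in\Pi_j.\tag{12}$$

In any quotient of $G$, the equation $y^a=y^b$ holds for all $y\in A_{j+1}$ exactly when $ab^{-1}$ is central. By induction, the elements $b^{-1}a$ with $(a,b)\in\Pi_j$ therefore normally generate $G_j$.

**Step 4: conclusion.** Let $H_r$ be generated by the elements $(b^{-1}a)^u$, where $(a,b)\in\Pi_k$ and $u$ is a product of at most $r$ elements of $A_1$. We have $H_r=H_{r+1}$ for some $r\le\ell$. This $H_r$ is normal, so it equals $G_k$. For each of its generators, (11) and (12) give
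$$\big|\big((b^{-1}a)^u-1\big)\varphi\big|_1=|(a-b)u\varphi|_1\le3^\ell(24\delta)^k=(12/49)^\ell .$$

The function $t\mapsto|(t-1)\varphi|_1$ is subadditive, and each element of $G_k$ is a product of at most $2^\ell$ of these generators. Hence
$$|(t-1)\varphi|_1\le(24/49)^\ell<2^{-\ell}\quad\text{for all }t\in G_k.$$

Choose $t_0$ with $\varphi(t_0)\ge2^{-\ell}$. The last inequality forces $\varphi$ to be positive on the whole coset $G_kt_0$. So $G_kt_0\subseteq P(Y_1\cdots Y_k)$.

Since $d(X_0)\ge\ell+k$, Lemma 5.2 shows that the $G_k$-conjugates of $S(X_0)$ cover $Q$. Now (8) gives $S(X)\supseteq Q^{t_0}=Q$. ∎

**Corollary 5.4.** *Let $X$ be full with $d(X)\ge250\ell^2$.*

1. *If $X$ has a handle, then $T$ divides $X$.*
2. *If $X'$ is full, $U$ is a $Q$-word and $UX=UX'$, then $X=X'$.*

*Proof.* By Proposition 5.3, a $Q$-word of length $r$ splits off every full element of depth at least $121\ell^2+r-1$. Fix a full $Q$-word $W$ of length at most $\ell$.

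(1) Since $W$ divides $X$, we can write $X=Z\,h(a,b)$ with $Z$ full and $d(Z)=d(X)$. For any $y\in Q$, write $Z=Z'p(y)$ with $Z'$ full. By (3) and (1), $X=Z''h(ya,b)$, where $Z''$ is full and has the same depth as $Z$. Repeating this, we can change $a$ to any element of $G$ while keeping $b$. Change $a$ to $b^{-1}$, use (2) to change $b$ to $1$, and then change $a$ to $1$.

(2) Put $V=WW$ and $m=121\ell^2+2\ell$. For $x\in Q$, the word $E=Vp(x)$ satisfies the hypothesis of Lemma 3.1. Thus
$$Vp(x)Y=Vp(x)Y'\ \text{ and }\ d(Y)\ge2m+1\quad\Longrightarrow\quad VY=VY'.\tag{13}$$
Write $X=VY$ and $X'=VY'$. Then $d(Y)\ge250\ell^2-2\ell\ge2m+1$, and $V(UV)Y=V(UV)Y'$. Use (13) to delete the letters of $UV$ one at a time, from the left. The result is $VY=VY'$. ∎

## 6. Proof of Theorem A

In case (b), let $Q$ be the union of the nontrivial classes with $v(\bar c)\ge250\ell^2$. Following the Conway–Parker method, we use a central element. Put
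$$U=\prod_{b\in G}h(1,b)\ \text{ in case (a)},\qquad U=\Big(\prod_{y\in Q}p(y)^{|G|}\Big)^{|G|}\ \text{ in case (b)}.$$
In both cases $\partial U=1$. Also $U$ is $G$-invariant, since conjugation permutes its central factors. Finally, $p(c)$ divides $p(x)U$ whenever $x$ and $c$ are conjugate. In case (a) this follows from (3). In case (b) it follows from (5), because $P(U)=G$. So Lemma 3.2 applies to $U$ and every $c\in G$.

**Injectivity.** Let $X,X'$ represent orbits in $R_{g,v}$ with the same Schur invariant. Put $Z=\prod_{c\in C}p(c)^{|G|}$. By additivity and (S2),
$$Z^iT^jX=Z^iT^jX'$$
for some $i,j\ge0$. In case (b) we may take $j=0$.

Every class in $C$ occurs in $X$. So Lemma 3.2 removes the letters of $Z^i$ one at a time, giving
$$U^rT^jX=U^rT^jX'$$
for some $r$.

In case (b), Corollary 5.4(2) now gives $X=X'$. In case (a), $X$ and $X'$ are full, so Lemma 2.2 replaces every letter of $U^r$ by $T$ on both sides. Repeated use of Corollary 4.2(2) then gives $X=X'$.

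**Surjectivity.** Let $\xi\in\tau^{-1}(v)$. By (S1), $v$ maps to $0$ in $G_{ab}$. So a product of punctures with branch type $v$ has boundary monodromy in $[G,G]$. Appending handles gives a full $X_1$ of branch type $v$ with $\partial X_1=1$.

The difference $\xi-\mathrm{sch}_C(X_1)$ comes from $H_2(G)$. Every class in $H_2(G)$ is represented by a map from a closed oriented surface to $BG$. So the difference equals $\mathrm{sch}_C(X_2)$ for a product of handles $X_2$ with $\partial X_2=1$.

The element $X_1X_2T^g$ is full, has invariant $\xi$, and has at least $g$ handles. Use Corollary 4.2(1) in case (a), or Corollary 5.4(1) in case (b), to remove copies of $T$ until exactly $g$ handles remain. This preserves fullness, the boundary monodromy, the branch type and the Schur invariant. ∎

## 7. Logarithmic thresholds are necessary

Let $G^{(r)}=\mathbb F_{13}^{\,r}\rtimes\mathbb Z/3$, where $1\in\mathbb Z/3$ acts as multiplication by $3$. This group has order $3\cdot13^r$. The preimage $\bar c$ of $1\in\mathbb Z/3$ is a single conjugacy class, and it generates $G^{(r)}$.

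**Proposition 7.1.** *For $G=G^{(r)}$, the Schur invariant fails to separate the orbits in $R_{g,v}$ in each of the following cases:*

* *$C=\emptyset$, $g\ge2$ and $r=2g-2$;*
* *$C=\bar c$, $g=0$, $n$ a positive multiple of $3$, and $r=n-2$.*

*Proof.* The group $H_2(G^{(r)})$ is the group of $\mathbb Z/3$-coinvariants of $\Lambda^2\mathbb F_{13}^{\,r}$. It vanishes, because the generator acts as multiplication by $9$. By (S1), $\mathrm{sch}_C$ is constant on $R_{g,v}$. It remains to find two orbits.

Let $\pi=\pi_1(\Sigma_{g,n})$. Fix a surjection $\lambda:\pi\to\mathbb Z/3$ sending every puncture loop to $1$. Let $\omega$ be a primitive cube root of unity. Through $\lambda$, the group $\pi$ acts on $\mathbb Z[\omega]$ by powers of $\omega$. It therefore acts on the quotient $\mathbb F_{13}$, where $\omega\mapsto3$.

With these twisted coefficients, $H^0(\pi;\mathbb F_{13})=H^2(\pi;\mathbb F_{13})=0$. So $H^1(\pi;\mathbb F_{13})$ has dimension $-\chi(\Sigma_{g,n})=r$. By the universal coefficient theorem, it is the reduction of the free $\mathbb Z[\omega]$-module $H^1(\pi;\mathbb Z[\omega])/\text{torsion}$. The units of $\mathbb Z[\omega]$ are sixth roots of unity. Hence an automorphism of $\pi$ preserving $\lambda$ acts on $H^1(\pi;\mathbb F_{13})$ with determinant a sixth root of unity.

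Choose cocycles $f_1,\dots,f_r$ representing a basis of $H^1(\pi;\mathbb F_{13})$. Then
$$(f_1,f_2,\dots,f_r;\lambda)\quad\text{and}\quad(2f_1,f_2,\dots,f_r;\lambda)$$
are homomorphisms $\pi\to G^{(r)}$. They are surjective, since no nontrivial linear combination of the $f_i$ is a coboundary. A mapping class taking the first to the second would preserve $\lambda$ and have determinant $2$. This is impossible, because $2^6=-1$ in $\mathbb F_{13}$. ∎

So the classification can fail in genus $1+\tfrac12\log_{13}(|G|/3)$. It can also fail with $2+\log_{13}(|G|/3)$ branch points in a generating class.

## References

[BS] L. Babai, E. Szemerédi, *On the complexity of matrix group problems I*, Proc. 25th FOCS (1984).

[Be] P. Bellingeri, *On presentations of surface braid groups*, J. Algebra 274 (2004).

[CLP] F. Catanese, M. Lönne, F. Perroni, *Genus stabilization for the components of moduli spaces of curves with symmetries*, arXiv:1301.4409.

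[DT] N. Dunfield, W. Thurston, *Finite covers of random 3-manifolds*, Invent. Math. 166 (2006).

[EVW] J. Ellenberg, A. Venkatesh, C. Westerland, *Homological stability for Hurwitz spaces and the Cohen–Lenstra conjecture over function fields, II*, arXiv:1212.0923.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[FV] M. Fried, H. Völklein, *The inverse Galois problem and rational points on moduli spaces*, Math. Ann. 290 (1991).

[LL1] A. Landesman, I. Levy, *Homological stability for Hurwitz spaces and applications*, arXiv:2503.03861.

[LL2] A. Landesman, I. Levy, *The stable homology of Hurwitz modules and applications*, arXiv:2510.02068.

[Li1] C. Livingston, *Stabilizing surface symmetries*, Michigan Math. J. 32 (1985).

[Li2] C. Livingston, *Maps of surface groups to finite groups with no simple loops in the kernel*, arXiv:math/0002162.

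[Lö] M. Lönne, *Branch stabilisation for the components of Hurwitz moduli spaces of Galois covers*, arXiv:1904.12917.

[P] A. Putman, *Partial Torelli groups and homological stability*, arXiv:1901.06624.

[S] E. Samperton, *Schur-type invariants of branched $G$-covers of surfaces*, arXiv preprint (2017); Contemp. Math. 747 (2020).

[T] T. Tao, *Hilbert's Fifth Problem and Related Topics*, American Mathematical Society, 2014.

[W] M. M. Wood, *An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland*, Res. Math. Sci. 8 (2021).

[ZVC] H. Zieschang, E. Vogt, H.-D. Coldewey, *Surfaces and Planar Discontinuous Groups*, Lecture Notes in Math. 835, Springer, 1980.
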